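# Persistent Confounders Cannot Hide behind a First-Order Dynamic Model: Identification of Time-Varying Mediation Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Kim, Zigler, Daniels, Choirat and Roy (2019) identify time-varying natural direct and indirect effects from a first-order dynamic model and two assumptions that exclude unmeasured confounding. We require those assumptions, and the dynamic model, to hold only given an unmeasured variable of arbitrary dimension. If this variable acts on the transitions in a stable way, the Markov property of the observed data forces it to have no effect on them, and their formula remains valid. No instrument and no faithfulness, rank, completeness or genericity condition is used. One conditional independence among five waves suffices, and the number five is optimal. For bounded densities and longer panels, we also let the parameters and the confounder change arbitrarily over time. The bias is then at most a constant times the sum of an identified measure of departure from the Markov property and the squared drift of the confounding. Both terms have the correct order.

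## 1 Air Pollution Study

Kim et al. (2019) asked how much of the effect of SO₂ emissions on respiratory hospitalizations passes through ambient PM₂.₅. They followed US zip codes over five annual waves, with temperature as a time-varying confounder. Their main result, equation (5) of that paper, expresses the natural effects in terms of the observed data. It rests on a first-order dynamic model, ignorability of the exposure, and homogeneity of the outcome across principal strata of the mediator.

The last two assumptions are threatened by unrecorded features of a place, such as its housing stock or access to care. Kim et al. name unmeasured confounding as a limitation of their analysis.

Such features tend to last, and a lasting confounder should leave a trace: a place that made a certain transition once should be more likely to make it again. A first-order model says that there is no such trace. The question is whether traces can cancel, leaving data that are exactly Markov and yet confounded. We show that they cannot over five waves (Theorem 1), that near-cancellation permits only a small bias (Theorem 2), and that these conclusions are sharp (Theorem 3).

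### 1.1 Literature

Natural effects go back to Robins and Greenland (1992) and Pearl (2001). Forastiere et al. (2018) study the homogeneity assumption, and VanderWeele and Tchetgen Tchetgen (2017) treat longitudinal interventional effects. Recent panel methods allow time-invariant confounding when it can be removed as a fixed effect (Wu and Xiao, 2026) or by differencing (Deng et al., 2026).

The closest work deduces the absence of confounding from observed conditional independences. Huber and Kueck (2022) do so for total effects, and Huber et al. (2024) for mediation. Bruns-Smith and Zhou (2023) use an observed Markov property to restrict the confounders in sequential decision problems. These arguments use faithfulness, which excludes cancellation by assumption. We prove that cancellation is impossible.

That heterogeneity produces apparent dependence on the past is an old observation (Heckman, 1981). Mixtures of Markov processes can be identified from short panels under rank or injectivity conditions (Kasahara and Shimotsu, 2009; Hu and Shum, 2012; Higgins and Jochmans, 2023). Those conditions presuppose that the data are informative about the latent variable, which is the point at issue here. Browning and Carro (2014) study unrestricted heterogeneity in binary chains. For infinitely long, countable, recurrent homogeneous chains, uniqueness of the mixing distribution is classical (Diaconis and Freedman, 1980). For independent repeated measurements, the analogue of Theorem 1 is the one-component case of the determinedness theorem of Vandermeulen and Scott (2019).

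Our use of closed paths is modelled on Kolmogorov's cycle criterion (Kelly, 1979). The proof of Theorem 2 starts from the basic composition formula for determinants (Karlin, 1968).

## 2 Notation

At waves $t=0,\dots,T$ we observe
$$X(t)=(W(t),Z(t),M(t),Y(t)).$$
The components are, in temporal order, the time-varying confounders, a binary exposure, the mediator and the outcome. Bars denote histories. Everything is conditional on the measured baseline covariates and on the path $\bar\theta$ of state parameters of the dynamic model.

Each component takes values in a closed subset of a Euclidean space. It has a $\sigma$-finite reference measure that charges every nonempty open set. We write $\lambda$ for these measures and their products.

The unmeasured variable $U$ takes values in an arbitrary measurable space and is not affected by the exposure. It may be associated with $X(0)$, and it may be an entire path of time-varying confounders.

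### 2.1 Potential Outcomes Framework

Let $M_{\bar z}(t)$ and $Y_{\bar z}(t)$ be the mediator and outcome under the exposure history $\bar z$. Let $Y_{\bar z,\bar M_{\bar z'}}(t)$ be the outcome under $\bar z$ when the mediators take their values under $\bar z'$. We assume consistency, composition, no interference and finite means.

## 3 Causal Estimands

As in Kim et al., $\bar z$ and $\bar z'$ agree before time $t$. Put
$$\psi_t(\bar z,\bar z')=E\big[Y_{\bar z,\bar M_{\bar z'}}(t)\big].$$
The natural direct and indirect effects are
$$NDE_t=\psi_t(\bar z,\bar z')-\psi_t(\bar z',\bar z'),\qquad NIE_t=\psi_t(\bar z,\bar z)-\psi_t(\bar z,\bar z').$$
We allow $\bar z'=\bar z$, so it suffices to study $\psi_t$.

## 4 Models

### 4.1 Dynamic model given the confounder

Throughout, the process given $U=u$ is assumed to have density
$$\nu_u(x_0)\prod_{t=1}^T k_{t,u}(x_{t-1},x_t). \tag{1}$$
The densities $\nu_u$ and $k_{t,u}$ are jointly measurable, continuous and strictly positive in the states, and bounded on compact sets uniformly in $u$. The observed density is then continuous.

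Each transition density factors as
$$k_{t,u}=p^W_{t,u}\,p^Z_{t,u}\,p^M_{t,u}\,p^Y_{t,u}.$$
The factor $p^i_{t,u}$ is the density of component $i$ of $X(t)$ given its *parents*, namely $X(t-1)$ and the earlier components of $X(t)$. Thus $U$ may act on every variable, and none of the arrows between adjacent waves is excluded.

### 4.2 Observed Data Model

For a family $p$ of such factors, define
$$\Psi(x_0;p)=\int y_t\prod_{j=1}^t p^W_j(w_j\mid x_{j-1})\,p^M_j(m_j\mid x_{j-1},w_j,z'_j)\,p^Y_j(y_j\mid x_{j-1},w_j,z_j,m_j)\,d\lambda . \tag{2}$$
Here $x_j=(w_j,z_j,m_j,y_j)$, and the integral is over $(w_j,m_j,y_j)_{j\le t}$.

Let $\psi_t^{\rm obs}$ be the average of (2) over $X(0)$, with each factor replaced by the observed conditional density given the entire earlier history. Under the observation model of Kim et al., the observed process is first-order Markov and $\psi_t^{\rm obs}$ is their identification formula.

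## 5 Identification

### 5.1 Identifying Assumptions

**Assumption 1 (Ignorability given $U$).** For every $\bar z$ and $t$, on the event that the exposures before $t$ follow $\bar z$, the exposure $Z(t)$ is independent of the potential values under $\bar z$ of all later $W$, $M$ and $Y$, given $\bar X(t-1)$, $W(t)$ and $U$.

**Assumption 2 (Homogeneity given $U$).** Let $H$ be the history up to and including $W(t)$ under the common part of $\bar z$ and $\bar z'$. Then
$$E\big[Y_{\bar z,\bar M_{\bar z'}}(t)\mid H,U,M_{\bar z'}(t)=m\big]=E\big[Y_{\bar z}(t)\mid H,U,M_{\bar z}(t)=m\big].$$

For constant $U$, these are the sequential form of Assumption 1 of Kim et al. and the mean form of their equation (4). We include $W(t)$ in the conditioning sets, as their graph requires.

**Assumption 3 (Stable confounding).** Write $k_u=k_{1,u}$. There are positive functions $b_t$ and $d_t$ such that
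$$k_{t,u}(x,y)=b_t(x,y)\,d_t(u)\,k_u(x,y).$$
Each $k_u$ is recurrent: from some initial state, its chain almost surely visits every nonempty open set infinitely often.

The factorization says that the log transition density has no three-way interaction among time, transition and $U$. The time effects $b_t$ and $d_t$ need not be known. The factorization holds in each of these cases:

- There is no unmeasured confounder, however the parameters evolve.
- The transitions are time-homogeneous, however $U$ enters them.
- The transitions are Gaussian autoregressions whose intercepts are sums of period and unit effects.

Recurrence holds on finite state spaces, and whenever $k_u$ has a stationary distribution.

### 5.2 Identification of the Effects

Applying the argument of Kim et al. conditionally on $U$ gives the following.

**Lemma 1.** Under Assumptions 1 and 2, $\psi_t=E\,\Psi(X(0);p_U)$.

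This expression involves the unobserved $U$. The next result removes it.

**Theorem 1.** Let $T\ge4$ and let Assumption 3 hold. The following are equivalent.

- (a) $(X(0),X(1))$ and $(X(3),X(4))$ are independent given $X(2)$.
- (b) For every $t$, the density $k_{t,U}$ is almost surely equal to a fixed density.
- (c) The observed process is first-order Markov.

If these statements and Assumptions 1 and 2 hold, then $\psi_t=\psi_t^{\rm obs}$ for every $t\le T$ and every contrast in Section 3.

The proofs are in Appendix A. Statement (c) is part of the model of Kim et al., and it is testable. Apart from regularity conditions and the number of waves, their hypotheses are the case of constant $U$. Theorem 1 gives the same formula with no restriction on the dimension of $U$ or on its joint effect on exposure, mediator and outcome.

The theorem also applies to a Bayesian dynamic model whose observation equation is asserted for all parameter paths. Suppose that $k_{t,u}=k_u(\cdot\mid\theta(t))$, with recurrent kernels, and that the law of $(U,X(0))$ does not depend on the path. Applying Theorem 1 to the path held constant at $\theta(t)$ shows that $k_U(\cdot\mid\theta(t))$ does not depend on $U$. Hence (b) holds along the actual path. This argument uses the model on paths that did not occur. The next theorem uses only the actual one.

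### 5.3 Sensitivity Analysis with Evolving Parameters

We now drop Assumption 3. Let $U'$ be an independent copy of $U$. For a component $i$, parent value $a$ and two responses $v,v'$, consider the log odds ratio between two units,
$$D_t^i(a,v,v')=\log\frac{p^i_{t,U}(v\mid a)\,p^i_{t,U'}(v'\mid a)}{p^i_{t,U}(v'\mid a)\,p^i_{t,U'}(v\mid a)}.$$
Put $\|D\|^2=\sum_iE\int (D^i)^2\,d\lambda$. The *strength* and *drift* of the confounding are
$$\sigma=\max_t\|D_t\|,\qquad \Delta=\max_t\|D_t-D_1\|.$$
For example, suppose that each factor is an exponential family regression with natural parameter $\theta(t)+u$. Then $\Delta=0$ for every path $\bar\theta$ and every distribution of $U$.

Next, let $f^i(a,v,v')$ be the continuous version of the observed density of the following event: component $i$ has parent value $a$ at both waves $1$ and $T$, and takes the value $v$ at wave $1$ and $v'$ at wave $T$. Define
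$$J=\sum_i\int\big\{f^i(a,v,v)f^i(a,v',v')-f^i(a,v,v')f^i(a,v',v)\big\}\,d\lambda(a,v,v').$$
This identified quantity measures the tendency of a unit to repeat its earlier response. It is zero when the observed process is first-order Markov, since $f^i(a,\cdot,\cdot)$ then has rank one.

**Theorem 2.** Let the reference measures be probabilities, uniform for $Z$. Suppose that $\nu_u$ and all $k_{t,u}$ take values in $[\eta,1/\eta]$, where $0<\eta\le1/2$. There is an absolute constant $c_0$ such that, if $T\ge c_0\eta^{-1}\log(1/\eta)$, then
$$\sigma^2\le\eta^{-c_0}\,(|J|+\Delta^2). \tag{3}$$
If also Assumptions 1 and 2 hold and $|Y|\le1$, then
$$|\psi_t-\psi_t^{\rm obs}|\le C\,(|J|+\Delta^2), \tag{4}$$
where $C$ depends only on $\eta$ and $t$.

The proof is in Appendix B. For Markov data, (3) forces $\sigma=0$ as soon as $\Delta\le\eta^{c_0/2}\sigma/2$. The formula is then exact, with arbitrary time effects and even with a slowly changing confounder. For other data, (4) is a sensitivity bound in which only the drift has to be elicited.

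## 6 Examples

The following examples show what cannot be improved. They have binary $Z,M,Y$ and no $W$. The exposure is randomized, so the bias comes entirely from confounding of the mediator and the outcome. The contrast is $z_1=1$ against $z_1'=0$.

**Theorem 3.**

(a) There is a time-homogeneous model with $T=3$ that satisfies Assumptions 1–3, in which all observed variables are independent fair coins and
$$NDE_1=-NIE_1\ne0.$$
The observed-data formula gives zero for both effects. Thus Theorem 1 fails with four waves.

(b) For every $T\ge3$ and $0<\varepsilon<1/2$, there are two models that satisfy Assumptions 1 and 2 and the density bounds with $\eta=1/2$, and in which
$$\psi_1-\psi_1^{\rm obs}=-\frac{\varepsilon^2}{16(4-\varepsilon^2)}.$$
In the first, the observed variables are independent, $J=0$ and $\Delta=O(\varepsilon)$. In the second, $\Delta=0$ and $J=O(\varepsilon^2)$. Thus neither term in (4) can be dropped or raised to a higher power.

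The proof is in Appendix C.

Recurrence is also needed for the equivalence in Theorem 1. Let $U=\pm1$ with equal probabilities, $X(0)=U+e_0$ and $X(t)=X(t-1)+U+e_t$, with independent standard normal errors. The posterior log odds of $U$ at time $t$ is $2X(t)$. The observed process is therefore Markov, although its unit-level transitions depend on $U$. Examples of this kind are well known (Rogers and Pitman, 1981).

## 7 Conclusion

A first-order dynamic model is usually adopted for parsimony. We have shown that, when it holds for the observed data, it also protects the formula of Kim et al. against stable unmeasured confounding. Theorem 1 extends to models of order $r$ by grouping the waves into blocks of length $r$. Then $5r$ waves suffice, provided the block transitions satisfy Assumption 3.

The results have limits. The first-order structure given $U$ is a substantive assumption. So is some form of stability, since a confounder that is redrawn in each period can hide for any number of waves. Theorem 2 requires densities bounded above and below, and its constants are large. We do not know whether a fixed number of waves suffices when $\Delta=0$ and the time effects are unrestricted. Finally, these are population-level results for the contrasts of Kim et al., and we have not reanalysed their data.

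## Appendix A

### Proof of Lemma 1

Condition on $U$ and $X(0)$. Assumption 1, consistency and positivity give the g-formula (Robins, 1986): the density of the process under $\bar z$ is obtained by deleting the exposure factors and setting the exposures to $\bar z$.

The two regimes share the history $H$. Given $H$, the mediator $M_{\bar z'}(t)$ has density $p^M_{t,U}(\cdot\mid x_{t-1},w_t,z_t')$. Also, $E[Y_{\bar z}(t)\mid H,M_{\bar z}(t)=m]$ is the mean of $p^Y_{t,U}(\cdot\mid x_{t-1},w_t,z_t,m)$. By Assumption 2, this is the conditional mean of $Y_{\bar z,\bar M_{\bar z'}}(t)$ given $H$ and $M_{\bar z'}(t)=m$. Integrating gives (2), and averaging over $(U,X(0))$ gives the lemma. ∎

### Proof of Theorem 1

Clearly (b) implies (c), and (c) implies (a). Under (b), the factors $p_U$ are the observed conditional densities, so Lemma 1 gives $\psi_t=\psi_t^{\rm obs}$. It remains to show that (a) implies (b).

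Fix states $y,w$. For a state $v$, put
$$A_v=k_U(y,v)k_U(v,w),\qquad B_v=k_U(w,v)k_U(v,y).$$
Let $\tilde E$ denote expectation with the weight $\nu_U(y)\prod_{t=1}^4d_t(U)$. This weight is strictly positive, so it does not change null sets. The observed density of the path $(y,v,w,v',y)$ is
$$b_1(y,v)\,b_2(v,w)\,b_3(w,v')\,b_4(v',y)\;\tilde E[A_vB_{v'}].$$
In particular, these weighted expectations are finite.

By (a), for a fixed middle state, the observed density has rank one as a function of the first two and the last two states. The corresponding $2\times2$ determinant identity holds almost everywhere, and hence everywhere by continuity. The factors $b_t$ cancel from it, leaving
$$\tilde E[A_vB_v]\,\tilde E[A_{v'}B_{v'}]=\tilde E[A_vB_{v'}]\,\tilde E[A_{v'}B_v]. \tag{5}$$

**Step 1: paths that go out and back.** Take $w=y$. Then $A_v=B_v=S(y,v)$, where
$$S(y,v)=k_U(y,v)k_U(v,y).$$
Equation (5) is now equality in the Cauchy–Schwarz inequality. Hence $S(y,v)/S(y,v')$ is almost surely constant.

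Taking $v'=y$ shows that $S(y,v)/k_U(y,y)^2$ is almost surely constant. Since $S$ is symmetric, so is $k_U(y,y)/k_U(v,v)$. Fix a state $o$ and put $\gamma_U=k_U(o,o)$. For each $y,v$ there is then a number $s(y,v)>0$ with
$$S(y,v)=\gamma_U^2\,s(y,v)\quad\text{almost surely.} \tag{6}$$

**Step 2: paths through an arbitrary middle state.** Take $y=o$ and any $w$. By (6),
$$A_vB_v=S(o,v)S(v,w)=\gamma_U^4\,c(v),$$
where $c(v)>0$ is not random. With $R=A_v/A_{v'}$, we have
$$A_vB_{v'}=\gamma_U^4R\,c(v'),\qquad A_{v'}B_v=\gamma_U^4R^{-1}c(v).$$
Thus (5) becomes
$$\big(\tilde E[\gamma_U^4]\big)^2=\tilde E[\gamma_U^4R]\;\tilde E[\gamma_U^4R^{-1}].$$
This is again equality in the Cauchy–Schwarz inequality, so $R$ is almost surely constant. Taking $v'=o$, we find that
$$\frac{k_U(o,v)\,k_U(v,w)}{\gamma_U\,k_U(o,w)} \tag{7}$$
is almost surely constant for each $v,w$.

**Step 3: recurrence.** Apply this conclusion on a countable dense set of pairs $(v,w)$. By continuity, (7) is the same function of $(v,w)$ for all $u$ in a set of probability one.

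Take $u,u'$ in that set, labelled so that $\gamma=\gamma_u/\gamma_{u'}\ge1$. With $h(v)=k_u(o,v)/k_{u'}(o,v)$, we have
$$k_u(v,w)=\gamma\,k_{u'}(v,w)\,h(w)/h(v).$$
Integrating over $w$ gives
$$h(v)=\gamma\int k_{u'}(v,w)h(w)\,d\lambda(w)\ge\int k_{u'}(v,w)h(w)\,d\lambda(w).$$
Along the chain with kernel $k_{u'}$, the values of $h$ therefore form a nonnegative supermartingale, which converges almost surely. The chain visits every nonempty open set infinitely often and $h$ is continuous, so $h$ is constant. Then $\gamma=1$ and $k_u=k_{u'}$.

Finally, $k_{t,u}=b_t\,d_t(u)\,k_u$ integrates to one, so $d_t(U)$ is almost surely constant too. This proves (b). ∎

## Appendix B

### Proof of Theorem 2

Put $\rho=1-\eta$, and take $c_0$ large enough that $T\ge5$. We write $\lesssim$ for an inequality up to a factor $\eta^{-c}$, with $c$ absolute. Norms are $L^2$ norms with respect to $\lambda$ and the law of $(U,U')$, unless marked otherwise.

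All factors and all multistep transition densities lie between fixed powers of $\eta$, uniformly in the number of steps. We repeatedly use the identity
$$\alpha-\beta=L\log(\alpha/\beta),\qquad L\text{ between }\alpha\text{ and }\beta. \tag{8}$$

**Step 1: differences of densities.** For any factor $p$,
$$p_U(v\mid a)-p_{U'}(v\mid a)=\int\{p_U(v\mid a)p_{U'}(v'\mid a)-p_U(v'\mid a)p_{U'}(v\mid a)\}\,d\lambda(v').$$
By (8) and telescoping over the four factors,
$$\|p_U-p_{U'}\|\lesssim\sigma,\qquad \|k_{t,U}-k_{t,U'}\|\lesssim\sigma. \tag{9}$$
The same bound holds for any product of factors from one wave.

**Step 2: an identity for $J$.** Fix a component $i$ and suppress it from the notation. Let $x$ be the part of the parent value $a$ that belongs to the preceding wave.

Let $G_u(a,v)$ be the density of $X(T-1)$ at $x$, given $u$ and given that the component has parents $a$ and value $v$ at wave $1$. Then
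$$f(a,v,v')=E[P_U(v)Q_U(v')],$$
where
$$P_u(v)=r_u(a)\,p_{1,u}(v\mid a)\,G_u(a,v),\qquad Q_u(v')=p_{T,u}(v'\mid a).$$
The function $r_u(a)$ collects the density of the parents at wave $1$ and that of the earlier components at wave $T$. It does not depend on $v$, and it lies between fixed powers of $\eta$.

Symmetrizing in $U,U'$ shows that twice the integrand of $J$ equals
$$E\Big[\{P_U(v)P_{U'}(v')-P_U(v')P_{U'}(v)\}\,\{Q_U(v)Q_{U'}(v')-Q_U(v')Q_{U'}(v)\}\Big].$$
Define
$$F(a,v,v')=\log\frac{G_U(a,v)\,G_{U'}(a,v')}{G_U(a,v')\,G_{U'}(a,v)}.$$
Applying (8) to both braces gives
$$2J=\sum_iE\int\omega^i\,(D_1^i+F^i)\,D_T^i\,d\lambda, \tag{10}$$
with weights $\omega^i$ that lie between fixed powers of $\eta$.

**Step 3: the term $F$ is small.** We claim that
$$\|F\|\lesssim T\rho^T\sigma. \tag{11}$$
Let $K_{j,u}$ be the Markov operator with density $k_{j,u}$. Let $\kappa_u$ be the Markov operator that completes $X(1)$ from $(a,v)$ by drawing its remaining components. Then
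$$G_u=\kappa_uK_{2,u}\cdots K_{T-2,u}\,k_{T-1,u}(\cdot,x).$$
Write $\operatorname{osc}\phi=\sup\phi-\inf\phi$. The density bounds give
$$\operatorname{osc}(K\phi)\le\rho\operatorname{osc}\phi,\qquad \sup|K\phi|\le\eta^{-1}\|\phi\|_{L^1(\lambda)}. \tag{12}$$
For $1\le j\le T-2$, put
$$\phi_j=K_{j+1,U'}\cdots K_{T-2,U'}\,k_{T-1,U'}(\cdot,x).$$
By (12), $\operatorname{osc}\phi_j\le\eta^{-1}\rho^{T-2-j}$, uniformly in $x$. In particular,
$$|G_{U'}(a,v)-G_{U'}(a,v')|\lesssim\rho^T. \tag{13}$$

Telescope $N=G_U-G_{U'}$ as $\sum_{j=1}^{T-1}N_j$, where
$$N_1=(\kappa_U-\kappa_{U'})\phi_1,\qquad N_j=\kappa_UK_{2,U}\cdots K_{j-1,U}\,\chi_j\quad(j\ge2).$$
Here $\chi_j=(K_{j,U}-K_{j,U'})\phi_j$ for $j\le T-2$, and $\chi_{T-1}=(k_{T-1,U}-k_{T-1,U'})(\cdot,x)$.

A difference of Markov operators annihilates constants. Hence, for $2\le j\le T-2$,
$$|\chi_j(y)|\le\operatorname{osc}\phi_j\int|k_{j,U}-k_{j,U'}|(y,y')\,d\lambda(y'),$$
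and the analogous bound holds for $N_1$. Since $\kappa_U$ has a bounded density on the remaining components, (9) gives
$$\|N_1\|+\|N_2\|\lesssim\rho^T\sigma.$$

For $j\ge3$, (12) gives
$$|N_j(a,v)|\lesssim\|\chi_j\|_{L^1(\lambda)},\qquad |N_j(a,v)-N_j(a,v')|\lesssim\rho^j\|\chi_j\|_{L^1(\lambda)}.$$
By (9), the function $\|\chi_j\|_{L^1(\lambda)}$ of $(x,U,U')$ has $L^2$ norm $\lesssim\rho^{T-j}\sigma$. This includes $j=T-1$. Summing over $j$, we obtain
$$\|N\|\lesssim T\sigma,\qquad \|N(a,v)-N(a,v')\|\lesssim T\rho^T\sigma. \tag{14}$$

Finally, (8) gives
$$|F|\lesssim|N(a,v)-N(a,v')|\,G_{U'}(a,v')+|N(a,v')|\,|G_{U'}(a,v')-G_{U'}(a,v)|.$$
Together with (13) and (14), this proves (11).

**Step 4: proof of (3).** Insert
$$(D_1+F)D_T=D_1^2+D_1(D_T-D_1)+FD_T$$
in (10). The Cauchy–Schwarz inequality and (11) yield
$$\|D_1\|^2\lesssim|J|+\sigma\Delta+T\rho^T\sigma^2.$$
Since $\sigma\le\|D_1\|+\Delta$ and $\Delta\le2\sigma$, there is an absolute constant $c$ with
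$$\sigma^2\le\eta^{-c}\big(|J|+\sigma\Delta+T\rho^T\sigma^2\big).$$
Now $T\rho^T\le\eta^{-1}e^{-\eta T/2}$. For $c_0$ large enough, the last term on the right is therefore at most $\sigma^2/4$. Also,
$$\eta^{-c}\sigma\Delta\le\sigma^2/4+\eta^{-2c}\Delta^2.$$
Moving the two multiples of $\sigma^2$ to the left proves (3), after enlarging $c_0$.

**Step 5: proof of (4).** Constants may now depend on $\eta$ and $t$. Let $E_0$ denote expectation over $U$ given $X(0)=x_0$. For a factor $p_U$ evaluated at given arguments, write
$$p_U=p^\circ(1+\delta),\qquad p^\circ=E_0p_U.$$
Each $\delta$ is bounded and has $E_0\delta=0$. For any list of at most $4t$ factors, expanding the product gives
$$E_0\prod_l(1+\delta_l)=1+O\Big(\sum_lE_0\delta_l^2\Big). \tag{15}$$
The left side is also bounded away from zero.

By Lemma 1, the integrand of $\psi_t$ is $y_t$ times the $E_0$-expectation of the product of factors in (2). By Bayes' rule, each observed conditional density in $\psi_t^{\rm obs}$ is a ratio of two $E_0$-expectations of products of factors. Applying (15), both integrands equal
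$$y_t\Big(\prod p^\circ\Big)\Big\{1+O\Big(\sum_lE_0\delta_l^2\Big)\Big\}.$$
The product is over the factors in (2). The sum is over the factors along the two paths with final exposures $z_t$ and $z_t'$.

The law of $U$ given $x_0$ has density at most $\eta^{-2}$ with respect to its marginal law. Hence
$$E_0\delta^2=O\big(E(p_U-p_{U'})^2\big).$$
Integrate over the path and over $X(0)$, whose density is at most $1/\eta$. Fixing the exposures costs only a constant, because their reference measure is uniform. By (9), $|\psi_t-\psi_t^{\rm obs}|=O(\sigma^2)$, and (3) gives (4). ∎

## Appendix C

### Proof of Theorem 3

The states are the triples $(z,m,y)\in\{0,1\}^3$, and $\lambda$ is uniform. Let $\mathcal L$ be the linear space of arrays $\delta(x,x')$ such that:

- $\delta(x,x)=0$ for every $x$;
- each row $\delta_x$ sums to zero over the four states with $z=0$, and over the four states with $z=1$.

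Let $\mathcal N$ be the subset on which all entries have absolute value below $1/2$. For $\delta\in\mathcal N$, the array $R=1+\delta$ is a transition density under which the exposure is a fair coin. In every model below, each variable is generated from its factor with its own independent error. Assumptions 1 and 2 then hold given $U$.

Let $x^\circ=(0,0,0)$. Let $\delta^\xi$ be the array whose only nonzero entries are
$$\delta^\xi(x^\circ,(1,0,1))=\xi,\qquad \delta^\xi(x^\circ,(1,1,1))=-\xi.$$
For $t=1$, $z_1=1$ and $z_1'=0$, formula (2) gives
$$\Psi(x^\circ;\delta^\xi)=\frac12\Big(\frac{1+\xi}{2+\xi}+\frac{1-\xi}{2-\xi}\Big)=1-\frac2{4-\xi^2}. \tag{16}$$
At every other initial state it gives $1/2$.

**Part (b).** Let $X(0)$ be uniform and independent of $U$. At wave $t$, use the array $\delta^{\xi_t}$, where $\xi_t=\pm\varepsilon$ with equal probabilities. The observed first transition is uniform, so $\psi_1^{\rm obs}=1/2$. The stated bias follows from (16).

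In the first model, the $\xi_t$ are independent and $U=(\xi_1,\dots,\xi_T)$. All observed transitions are then uniform and independent, and $\Delta=O(\varepsilon)$. In the second, all $\xi_t$ equal a single variable $U$, so $\Delta=0$. Here $D_t$ and $F$ are $O(\varepsilon)$, so (10) gives $J=O(\varepsilon^2)$.

**Part (a).** The *weight* of a path is the product of $R$ over its steps. The path with no steps has weight one.

*Claim.* Fix $x$. Let $\Phi(\delta)$ be a linear combination of the weights of paths from $x$ with at most three steps. If $\Phi\ge0$ on $\mathcal N$ and $\Phi(0)=0$, then $\Phi$ is identically zero.

Since $R(v,v)=1$, we may delete steps that stay in place. A remaining path leaves each $v\ne x$ at most once. It leaves $x$ twice only if it has the form $(x,v,x,w)$. Thus $\Phi$ is affine in each row $\delta_v$ with $v\ne x$, and at most quadratic in $\delta_x$.

A nonnegative affine function with an interior zero vanishes identically. Applying this to one row at a time shows that $\Phi=0$ whenever $\delta_x=0$. By nonnegativity, the part of $\Phi$ that is linear in $\delta_x$ also vanishes. Only the quadratic part remains:
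$$\Phi=\sum_{v\ne x}\delta(x,v)\,R(v,x)\,\ell_v(\delta_x), \tag{17}$$
for some linear forms $\ell_v$.

Now let $x,v,w$ be distinct. The paths that begin with $(x,v,w)$ contribute
$$R(x,v)R(v,w)\{\text{constant}+\ell_{vw}(\delta_w)\},$$
with $\ell_{vw}$ linear. The terms of $\Phi$ that involve both rows $v$ and $w$ are therefore
$$R(x,v)\,\delta(v,w)\,\ell_{vw}(\delta_w)+R(x,w)\,\delta(w,v)\,\ell_{wv}(\delta_v).$$
By (17), this expression is zero. On $\mathcal L$, the functions $R(x,v)$ and $R(x,w)$ of row $x$ are linearly independent, and $\delta(v,w)$ is not identically zero. Hence every $\ell_{vw}$ is zero.

Row $v$ now enters $\Phi$ only through paths whose first step is to $v$. The terms that involve this row are thus divisible by $R(x,v)$. By (17), these terms are $\delta(x,v)\delta(v,x)\ell_v(\delta_x)$. As polynomial identities extend to all of $\mathcal L$, the form $\ell_v$ vanishes on the affine hyperplane $\delta(x,v)=-1$. A linear form with this property is zero, and the claim follows.

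We use two facts from convex analysis (Rockafellar, 1970, Sections 6 and 11).

- If a point of a finite-dimensional convex set is not in its relative interior, some affine function vanishes at the point, is nonnegative on the set, and is not identically zero on it.
- A relative interior point of the convex hull of a finite set is a combination of all its points with strictly positive weights.

Let $m_x(\delta)$ be the vector of weights of all paths from $x$ with at most three steps. By the claim and the first fact, the all-ones vector $m_x(0)$ lies in the relative interior of the convex hull of $m_x(\mathcal N)$.

Surround this vector by a small simplex in that hull, of the same dimension as the hull. Each vertex is a finite convex combination of points of $m_x(\mathcal N)$. We can therefore choose one finite set $\mathcal A\subset\mathcal N$ such that, for all eight $x$, the vector $m_x(0)$ is in the relative interior of the convex hull of $m_x(\mathcal A)$. Include in $\mathcal A$ five distinct arrays $\delta^\xi$. By the second fact, there are strictly positive probabilities $\mu_x$ on $\mathcal A$ with
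$$\int m_x\,d\mu_x=m_x(0). \tag{18}$$

Along the line $\delta^\xi$, every coordinate of $m_{x^\circ}$ is a polynomial in $\xi$ of degree at most three. The fourth derivative of (16) is strictly negative, so (16) cannot agree with such a polynomial at five points. Hence $\Psi(x^\circ;\cdot)$ is not a linear combination of these coordinates on $\mathcal A$.

There is consequently a signed measure on $\mathcal A$ that annihilates $m_{x^\circ}$, including its constant coordinate, but does not annihilate $\Psi(x^\circ;\cdot)$. Adding a small multiple of it to $\mu_{x^\circ}$ preserves positivity and (18). We can choose the multiple so that
$$\frac18\sum_x\int\Psi(x;\delta)\,d\mu_x(\delta)\ne\frac12 . \tag{19}$$

Let $X(0)$ be uniform. Given $X(0)=x$, draw $U=\delta$ from $\mu_x$, and use the transition density $1+\delta$ at every wave. All initial densities $\nu_u$ are positive, and Assumption 3 holds. By (18), the observed law of the four waves is uniform.

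Since the exposure is randomized, $E[Y_0(1)]=E[Y_1(1)]=1/2$. By Lemma 1 and (19), $\psi_1(1,0)\ne1/2$. Therefore $NDE_1=-NIE_1\ne0$. ∎
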